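# Collective rhythm and a square-root law for two-mode stochastic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the two-mode stochastic oscillators of Nikitin, Néda and Vicsek when the pulse is short compared with the random part of the cycle. At every noise level we prove that a stable collective rhythm exists in an explicit window of thresholds, and we find its waveform and period. With $N$ units the rhythm lasts exponentially long in $N$, and the enhancement of periodicity grows as $\sqrt N$. For short pulses the enhancement is asymptotically $\sqrt{\pi Nf_{\max}}$, with an explicit peak output $f_{\max}$. For short pulses, large noise and thresholds near the middle of the window, the same law holds over infinite time from every initial state. The window extends to thresholds at which only unsynchronized output had been predicted.

---

Populations of noisy units can keep time much better than their members, as an applauding audience does [1]. Nikitin, Néda and Vicsek [2] proposed a simple mechanism for this: each unit chooses a short or a long cycle by comparing the total output with a threshold. Their simulations showed phases in which the output is more periodic than that of one unit, increasingly so in larger systems. Later studies added further modes and an electronic realization [3], mapped the phases at weak noise [4], and made the units mobile [5].

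These studies are numerical or experimental. To our knowledge, neither the existence of the rhythm nor its dependence on system size has been derived. Related models, in which the output smoothly modulates a rate or a refractory time, have been analyzed for infinite populations [6]. Some finite systems with smooth coupling are known to follow stable cycles for long times [7], and a gain in precision of order $\sqrt N$ is familiar from other oscillator models [8]. These results do not cover the discontinuous delayed feedback of [2].

Here we construct the rhythm, prove its stability in the finite stochastic system, and compute the enhancement of periodicity. We then show that at large noise it dominates every competing state in the long run.

The system consists of $N$ units that cycle through states $A\to B\to C\to A$. The times spent in $A$ are independent and exponential with mean $\tau^*$. The output $f$ is the fraction of units in $C$. On leaving $A$ a unit takes a *decision*: mode I if $f<f^*$, and mode II otherwise. It waits in $B$ for $\tau_{B_I}$ or $\tau_{B_{II}}=2\tau_{B_I}$ accordingly, and then emits in $C$ for a time $\tau_C$. We take $\tau_{B_I}$ as the unit of time and write

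$$c=\tau_C,\qquad \lambda=1/\tau^*,\qquad \varepsilon=\lambda c,\qquad \nu=N\varepsilon. \tag{1}$$

If all units keep to mode II, or all to mode I, the output is unsynchronized, with respective means

$$f_0=\frac{c}{\tau^*+2+c},\qquad f_1=\frac{c}{\tau^*+1+c}. \tag{2}$$

We measure periodicity as in [2]. For an observation time $L$, let $\langle g\rangle=L^{-1}\int_0^L \mathbb E\,g(t)\,dt$ and

$$\Delta(T)=\frac{\langle|f(t+T)-f(t)|\rangle}{2\langle|f-\langle f\rangle|\rangle},\qquad p=\frac1{\Delta(T_m)}. \tag{3}$$

Here $T_m$ minimizes $\Delta$ on $[c,3]$, a range that excludes the trivial minimum at zero. The process regenerates whenever all units are in $A$. From any state, this happens within time 3 with probability at least $e^{-3N\lambda}$. Thus for $L=\infty$ our averages equal the almost sure time averages of [2].

An uncoupled unit in mode II emits for a fraction $f_0\le\varepsilon$ of the time. Given that it emits at $t$, it emits at $t+T$ with a probability $q_T\le\varepsilon$, for any $T\ge c$. Its error function is $\Delta(T)=(1-q_T)/(1-f_0)$, so its periodicity is $p_1=1+O(\varepsilon)$.

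For the coupled system define

$$\alpha=\frac1{1+e^{-\lambda}},\qquad \beta=1-\alpha,\qquad f_{\max}=\frac{c}{1+\beta\tau^*},\qquad \varphi=\frac{f^*}{f_{\max}}. \tag{4}$$

Fix any $\Lambda,\eta>0$ and suppose that

$$\lambda\le\Lambda,\qquad c\le\tfrac14,\qquad \alpha\beta+\eta\le\varphi\le1-\alpha\beta-\eta. \tag{5}$$

The constants $C$, and those implied by $O(\cdot)$, depend only on $\Lambda$ and $\eta$. Limits in $N$ are taken with the other parameters fixed.

**Theorem 1.** *There are $\varepsilon_0,\kappa>0$, depending only on $\Lambda$ and $\eta$, such that (5) and $\varepsilon\le\varepsilon_0$ imply the following.*

*(i) The infinite system has a cycle whose output $\bar f$ has period*

$$P=2+c\,[z+O(\varepsilon)],\qquad z=\min\left\{\frac\varphi\beta,\ \frac{\alpha(1-\varphi)+\beta\varphi}{1-\alpha\beta},\ \frac{1-\varphi}\alpha\right\}. \tag{6}$$

*Each period contains a plateau with $\bar f=0$ and a plateau with $\bar f=f_{\max}[1+O(\varepsilon)]$, both of length at least $1-3c$.*

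*(ii) For large $N$, a system started near the cycle follows it, up to a drift of phase, until time $e^{\kappa\nu}$ with probability at least $1-e^{-\kappa\nu}$.*

*(iii) For such starts and $N\le L\le e^{\kappa\nu}$, we have $T_m\to P$ as $N\to\infty$. For all large $N$,*

$$\frac p{p_1}=K_N\sqrt{\pi Nf_{\max}},\qquad \frac1C\le K_N\le C,\qquad |K_N-1|\le C\sqrt c. \tag{7}$$

The starting states and the meaning of "follows" are specified before and in Lemma 2. The theorem covers every $\tau^*>0$ if the pulses are short enough. It also covers the ratio $\tau_C/\tau_{B_I}=1/4$ of [2] for all sufficiently large $\tau^*$.

The second result removes the restrictions on the starting state and on the observation time.

**Theorem 2.** *There is $c_0>0$ such that each $c\le c_0$ has a $\lambda_0>0$ with the following property. If $\lambda\le\lambda_0$ and $|\varphi-\frac12|\le\lambda_0$, then $T_m\to P$ and (7) hold for $L=\infty$, from every initial state. The fraction of time spent away from the cycle is exponentially small in $N$.*

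To prove these statements we start from exact equations. Let $a(t)$ be the fraction of units in $A$. Put $u(t)=1$ if $f(t-)<f^*$ (a *dark* time) and $u(t)=0$ otherwise (a *bright* time). Decisions for the two modes occur at rates $N\lambda ua$ and $N\lambda(1-u)a$. Counting them gives

$$a+\mathcal K_ua=1+\zeta,\qquad f=F+\varepsilon\xi, \tag{8}$$

where

$$\begin{aligned}
\mathcal K_ua(t)&=\lambda\int_{t-1-c}^{t}ua+\lambda\int_{t-2-c}^{t}(1-u)a,\\
F(t)&=\lambda\int_{t-1-c}^{t-1}ua+\lambda\int_{t-2-c}^{t-2}(1-u)a.
\end{aligned}\tag{9}$$

The quantities $-N\zeta$ and $\nu\xi$ are the numbers of decisions in the corresponding windows minus their integrated rates. They are therefore sums of martingale increments. The infinite system is (8) with $\xi=\zeta=0$.

**Lemma 1.** *There is $\gamma=\gamma(\Lambda)>0$ such that, for any measurable $u$ with values in $\{0,1\}$, a bounded solution of $g+\mathcal K_ug=r$ on $(-\infty,t]$ satisfies*

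$$|g(t)|\le|r(t)|+C\int_{-\infty}^te^{-\gamma(t-s)}|r(s)|\,ds.$$

*Proof.* Consider one unit whose modes are dictated by $u$. From any state, it is in $A$ three time units later with probability at least $e^{-3\Lambda}$. By Doeblin's argument, its evolution over that time contracts signed measures of zero mass by the factor $1-e^{-3\Lambda}$ in total variation.

Put mass $g-r$ in $A$, and mass $\lambda g(s)\,ds$ on the state of a unit that decided at $s$ and has not yet returned. The total mass is zero. This measure evolves like the law of the unit, with an additional transfer $\lambda r\,ds$ from $A$ to $B$. Each transfer has zero mass and variation $2\lambda|r|\,ds$. Summing their decaying contributions proves the bound. ∎

We now construct the cycle. For $c=0$, take $u=1$ on $(0,1)$ and $u=0$ on $(1,2)$, with period 2. Put $S=1/(\beta+\lambda)$, so that $f_{\max}=\varepsilon S$. Substitution shows that

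$$a^0(s)=\alpha Se^{-\lambda s},\qquad a^0(1+s)=S-a^0(s)\qquad(0\le s\le1) \tag{10}$$

is a periodic solution of $a+\mathcal K_ua=1$. It equals $\alpha S$ when darkness begins and $\beta S$ when darkness ends.

For $c>0$, let $u$ have dark intervals of length $1+cx$ and bright intervals of length $1+cy$, with $|x|,|y|<1$ and darkness beginning at 0. The contraction in Lemma 1 gives a unique periodic law for one unit, and hence a periodic solution $\bar a$. Inserting $a^0$ into its equation leaves an error of at most $C\varepsilon(1+|t|)$. Lemma 1 then gives $\bar a=a^0+O(\varepsilon)$ for $|t|\le10$. It also shows that $\bar a$ depends continuously on $(x,y)$ there.

To compute the output, consider more generally switches of $u$ at times $t_j$, with

$$t_j-t_{j-1}=1+cx_j,\qquad |x_j|<1,\qquad x_j+x_{j-1}>0.$$

Let $t=t_{n-1}+1+cx$ lie in $[t_{n-1}+\frac12,t_{n-1}+\frac74]$. The first window of $F$ can contain only the switch $t_{n-1}$, and the second only $t_{n-2}$. Suppose $a$ is within $d$ of $a^0$, translated so that its corresponding switch is at $t_{n-1}$. With $\chi(x)=\min\{1,\max\{0,x\}\}$, equations (9) and (10) give

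$$\begin{aligned}
F/f_{\max}&=\alpha\chi(x)+\beta\chi(x+x_{n-1})+O(\varepsilon+d),\\
1-F/f_{\max}&=\beta\chi(x)+\alpha\chi(x+x_{n-1})+O(\varepsilon+d).
\end{aligned}\tag{11}$$

The first line applies if darkness begins at $t_{n-1}$, and the second if it ends there.

We also need a *slope bound*. Where $|x|<1$ and $0<x+x_{n-1}<1$, the left side of (11) has derivative at least $\beta-O(\varepsilon+d)$ in $x$. This follows by differentiating (9). Up to the stated error, the second window contributes $\beta$ or $\alpha$. The first contributes a nonnegative amount, because it starts before $t_{n-1}$.

A cycle requires $F=f^*$ at both switches. To leading order this means

$$\alpha\chi(x)+\beta\chi(x+y)=\varphi,\qquad \beta\chi(y)+\alpha\chi(x+y)=1-\varphi. \tag{12}$$

These equations have a solution with $x+y=z$, as given in (6):

- If $\varphi\le\beta/(1+\beta)$, then $z=\varphi/\beta$, $y=(1-z)/\beta$ and $x\le0$.
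- If $\varphi\ge1/(1+\alpha)$, then $z=(1-\varphi)/\alpha$, $x=(1-z)/\alpha$ and $y\le0$.
- Between these values, $x,y\ge0$ solve $x+\beta y=\varphi$ and $y+\alpha x=1-\varphi$.

Under (5) we have $|x|,|y|<1$ and $0<z<1$, with margins depending only on $\Lambda$ and $\eta$.

Near this solution at least one of $x,y$ stays positive. The left side of (12) therefore has at most two linear pieces, each with determinant at least $\beta^2$, and it has a Lipschitz local inverse. The exact equations differ from (12) by continuous terms of size $O(\varepsilon)$. Brouwer's theorem gives an exact solution $(\bar x,\bar y)$ within $O(\varepsilon)$.

The right sides of (11) are nondecreasing in $x$. Together with the slope bound, this excludes other threshold crossings, so we have a cycle $(\bar u,\bar a,\bar f)$. For each of its switches $\bar t$, call $[\bar t+2c,\bar t+1-c]$ a *plateau*. There both windows of $F$ stay at least $c/C$ away from all switches. Equations (9) and (10) give $\bar f=0$ or $\bar f=f_{\max}[1+O(\varepsilon)]$, which proves (i).

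We turn to finite $N$. Translate the cycle so that darkness begins at $t_0=-\frac12$. For a small constant $\delta$, call a state at time 0 *prepared* if it has the following property. In every subinterval of the last $1+c$ time units (mode I) or $2+c$ time units (mode II), the number of decisions for that mode is within $\delta\nu/4$ of its integrated rate on the cycle.

These are the starting states of Theorem 1. Units drawn independently from the one-unit law of the cycle form a prepared state with probability tending to one. For a prepared state we set $u=\bar u$, $a=\bar a$ and $\xi=\zeta=0$ at negative times. The initial counting errors then add at most $\delta/2$ to $|\xi|$ and $|\zeta|$, and only during $[0,3]$.

Noise can make $u$ flicker at a crossing. Let $t_n$ be the first switch after $t_{n-1}+\frac12$, and let $t_n+cw_n$ be the last switch before $t_n+\frac12$. Define

$$X(t)=\sup_{s\le t+6}e^{-\gamma(t-s)}|\xi(s)|,\qquad W(t)=\sup_{s\le t+6}e^{-\gamma(t-s)}|\zeta(s)|.$$

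**Lemma 2.** *The following holds for sufficiently small $\delta,\gamma,\varepsilon_0$, depending only on $\Lambda$ and $\eta$. Start from a prepared state and suppose $|\xi|,|\zeta|\le\delta$ up to time $t+6$. Align the cycle with the last $t_k\le t-3$. Then, on $[t-3,t+3]$, $u=\bar u$ except within $Cc[X(t)+W(t)]$ of the switches of $\bar u$, and*

$$|a-\bar a|\le C[\varepsilon X(t)+W(t)]. \tag{13}$$

*Proof.* Let $e_n=|x_n-\bar x_n|$, where $\bar x_n$ alternates between $\bar x$ and $\bar y$. Let $X_n$ and $W_n$ be the suprema of $|\xi|$ and $|\zeta|$ on $[t_{n-1},t_{n-1}+2]$. For $n\le0$ we have $e_n=w_n=0$. Assume inductively that $e_j,w_j\le\delta_1$ for $j<n$, where $\delta_1$ is small compared with the margins in (12).

Align the cycle at $t_{n-1}$. An earlier switch $t_j$ is then displaced by at most $c(e_{j+1}+\dots+e_{n-1})$. The difference $g=a-\bar a$ solves

$$g+\mathcal K_ug=\zeta+(\mathcal K_{\bar u}-\mathcal K_u)\bar a.$$

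The last term is at most $\lambda$ times the measure of $\{u\ne\bar u\}$ in the preceding three time units. Lemma 1 gives, for some $\theta<1$,

$$|a-\bar a|\le d_n:=C\sum_{j\le n}\theta^{n-j}(\varepsilon e_{j-1}+\varepsilon w_{j-1}+W_j) \tag{14}$$

on $[t_{n-1}-2,t_{n-1}+\frac12]$.

Formula (11) now applies with error $O(\varepsilon+d_n+\delta_1)$. It first shows that $u$ keeps its value until $t_{n-1}+\frac34$. This extends (14) to that time, and (11) to $t_{n-1}+\frac74$. Consequently $f-f^*$ changes sign in this range, and does so only for $x$ near $\bar x_n$.

Earlier flickering does not affect the slope bound. The second window contains the whole flicker interval at $t_{n-2}$, and the first window still starts before $t_{n-1}$. Hence

$$w_n\le CX_n,\qquad |F(t_n)-f^*|\le\varepsilon X_n.$$

In $F(t_n)$, replace $a$ by $\bar a$ and remove the flickering. The change is at most $C\varepsilon(d_n+w_{n-1}+w_{n-2})$. What remains is a function of $(x_n,x_{n-1})$ that equals $f^*$ at $(\bar x_n,\bar x_{n-1})$. Its partial derivatives involve only values of $\bar a$ within $O(c)$ of switches. After normalization, it therefore differs from the piecewise linear expression in (11) by a function with Lipschitz constant $O(\varepsilon)$.

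Subtract the equation of the cycle. In the first case of (11), the leading terms are

$$(\alpha\sigma+\beta)(x_n-\bar x_n)+\beta(x_{n-1}-\bar x_{n-1}),$$

where $\sigma\in[0,1]$ is a difference quotient of $\chi$. In the second case $\alpha$ and $\beta$ are exchanged. Thus

$$e_n\le\rho_ne_{n-1}+C(d_n+X_n+X_{n-1}+X_{n-2}),\qquad \rho_n\le1. \tag{15}$$

For at least one parity of $n$ we have $\bar x_n\ge z/3$. For that parity $\sigma=1$, and so $\rho_n\le\alpha<1$.

Choose $\theta_1$ between $\max\{\theta,\sqrt\alpha\}$ and 1, and set $E_n=\sup_{j\le n}\theta_1^{n-j}e_j$. Iterating (15) and inserting (14) gives

$$E_n\le C\varepsilon E_n+C\sup_{j\le n}\theta_1^{n-j}(X_j+W_j).$$

For small $\varepsilon$ the first term can be absorbed. Then $e_n,w_n\le C\delta\le\delta_1$, which closes the induction.

Finally, take $\gamma$ so small that $e^{-5\gamma/4}\ge\theta_1$. Realigning the cycle at $t_k$ shifts it by at most $Cc(X+W)$. Since $\bar a$ is $2\lambda$-Lipschitz, (14) yields (13). ∎

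For (ii) we use Bernstein's inequality [9]. A martingale starting at zero, with jumps bounded by 1 and predictable variance at most $b$, ever exceeds $m$ in absolute value with probability at most $2\exp[-m^2/(2b+2m/3)]$.

Our counting martingales have rates at most $N\lambda$. The event $|\xi|>\delta$ requires an increment of $\delta\nu/4$ within a time $c$. The event $|\zeta|>\delta$ requires an increment of $\delta N/4$ within a time 3. Cover the time axis by overlapping intervals of lengths $2c$ and 6. The hypothesis of Lemma 2 then fails before time $L+6$ with probability at most $C(L/c)e^{-3\kappa\nu}$, for $L\ge1$ and some $\kappa=\kappa(\Lambda,\eta)>0$. This proves (ii). The fact that $\kappa$ is independent of $c$ will be essential for Theorem 2.

For (iii) we may discard the exponentially unlikely failure event. Align the cycle as in Lemma 2. On $[t,t+3]$, equations (9) and (13) give

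$$|F-\bar f|\le
\begin{cases}
C\varepsilon(\varepsilon X+W)&\text{on plateaus},\\
C\varepsilon(X+W)&\text{elsewhere}.
\end{cases}\tag{16}$$

Doob's inequality, applied on intervals of bounded length and summed with the exponential weights, gives

$$\langle X\rangle\le\frac C{\sqrt{c\nu}},\qquad \langle W\rangle\le\frac{C\varepsilon}{\sqrt{c\nu}}. \tag{17}$$

The initial errors contribute only $O(1/L)$, which is negligible since $L\ge N$.

The output and the switching intervals thus converge in time-averaged mean to those of the cycle. It follows that $\Delta$ converges uniformly on $[c,3]$ to the error function of $\bar f$. That function vanishes only at $P$, so $T_m\to P$. The denominator in (3) converges to a number that is comparable to $f_{\max}$ and equals $f_{\max}[1+O(c)]$.

Next we bound the contribution of $F-\bar f$ to the numerator. On plateaus it is $O(\sqrt\varepsilon)\sqrt{f_{\max}/N}$, by (16) and (17). The remaining times have measure $O(c)$ in each unit interval. On such an interval, $X$ and $W$ are bounded by a constant times their values at its right end. These times therefore contribute $O(\sqrt c)\sqrt{f_{\max}/N}$.

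The main contribution comes from $\xi$. Condition on the past up to $t-3$, which fixes the aligned cycle, and let $T\to P$ as $N\to\infty$. The variable

$$\sqrt N\,\varepsilon[\xi(t+T)-\xi(t)]$$

is a martingale integral over four disjoint later windows. Its jumps have size $N^{-1/2}$. Its predictable variance is $F(t)+F(t+T)$, which is bounded and equals $2\bar f(t)+o(1)$ in time-averaged mean.

A martingale with vanishing jumps and convergent deterministic limiting variance is asymptotically Gaussian [9]. Applied conditionally, this shows that our variable is asymptotically Gaussian with variance $2\bar f(t)$. Bounded second moments make the convergence uniform over test functions with Lipschitz constant 1. In particular, its mean absolute value is $2\sqrt{\bar f(t)/\pi}+o(1)$.

The bright plateau occupies the fraction $(1-3c)/P$ of a period. Averaging at $T=P$ and using $\varepsilon\le\Lambda c$, we get

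$$\limsup\sqrt N\,\langle|f(t+P)-f(t)|\rangle\le(1+C\sqrt c)\sqrt{f_{\max}/\pi}. \tag{18}$$

For a lower bound at $T=T_m$, keep only the times for which $t$ and $t+T_m$ both lie on bright plateaus. The extra term $\bar f(t+T_m)-\bar f(t)$ is fixed by the conditioning. A shift cannot reduce the mean absolute value of a centered Gaussian, so

$$\liminf\sqrt N\,\langle|f(t+T_m)-f(t)|\rangle\ge\frac{2(1-3c)}P(1-C\sqrt\varepsilon)\sqrt{f_{\max}/\pi}. \tag{19}$$

The first factor on the right is $1+O(c)$ and is at least $2/9$. Dividing by the denominator and using $p_1=1+O(\varepsilon)$ gives (7). All estimates are uniform over prepared states. Theorem 1 is proved. ∎

For Theorem 2 we show that entering the cycle is exponentially more likely than leaving it. Comparisons of this kind are the basis of Freidlin–Wentzell theory and of Ellison's radius–coradius criterion [10]. We will not need to classify the other attractors.

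Take $\Lambda=1$ and $\eta=1/8$, so that $\delta$ and $\kappa$ are absolute constants. We claim that there is a time $L_0$, independent of $N$, such that from every state and for large $N$,

$$\mathbb P(\text{a prepared state is reached by time }L_0)\ge\tfrac18e^{-\kappa\nu/2}. \tag{20}$$

This claim implies the theorem. Divide a trajectory into waits for a prepared state, each followed by a run of length $e^{\kappa\nu}$. The waits have mean at most $8L_0e^{\kappa\nu/2}$. Waits and failed runs thus occupy an exponentially small fraction of the time, which is negligible compared with $N^{-1/2}$. By the strong Markov property, the estimates above apply to every run.

To prove (20) we change the probability law. Let the system run freely for three time units. Then replace the total decision rate by $N\lambda[1+V(t+1)]$ at dark times and by $N\lambda[1+V(t+2)]$ at bright times. Here $V$ is a deterministic function with $|V|\le\frac12$.

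We abandon the change if $a<1-4\lambda$. This has probability $o(1)$, because units outside $A$ have decided within the last $9/4$ time units. The inequality $r\ln r-r+1\le(r-1)^2$, applied to the ratio of the rates, bounds the relative entropy of the new law $\mathbb Q$:

$$\mathcal H(\mathbb Q|\mathbb P)\le\frac{C\nu}c\left(\int V^2dt+\lambda^2L_0\right). \tag{21}$$

For any event $E$, the entropy inequality gives $\mathbb Q(E)\ln[1/\mathbb P(E)]\le\mathcal H+\ln2$. It therefore suffices to reach a prepared state with $\mathbb Q$-probability at least $1/3$ while keeping $\mathcal H\le\kappa\nu/6$.

Put the time origin ten units after the start. Doob's inequality gives, under $\mathbb Q$,

$$\frac{f(t)}\varepsilon=\frac1c\int_{t-c}^t[1+V(s)]\,j(s)\,ds+o(1),\qquad j(s)=u(s-1)+1-u(s-2). \tag{22}$$

The error tends to zero in probability, uniformly from time $-1$ to the end of the construction. We work on the event that the counting errors are negligible. Note also that $f^*/\varepsilon=1+O(\lambda_0)$.

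We now cut time into rows, as in the space-time representation of delayed systems [11]. Let $H=1+c/3$ and $\ell=H/(2c)$, and define

$$s_n(x)=\pm(-1)^n[2u(nH+cx)-1].$$

Row $n$ consists of the points $|x|\le\ell$. The overall sign will be chosen below. At time $nH+cx$, the window average of $j$ is $J=1\mp(-1)^nh_n(x)/2$, where

$$h_n(x)=\int_{x-2/3}^{x+1/3}s_{n-1}+\int_{x-1/3}^{x+2/3}s_{n-2}. \tag{23}$$

For $V=0$ and $f^*=\varepsilon$, the limiting dynamics is $s_n=\operatorname{sign}h_n$. The field $h_n$ is 4-Lipschitz and increases with the two preceding rows.

A *push of size $v$* in row $n$ is the choice $V=\mp(-1)^nv$. For $\lambda_0$ small compared with $v$, equation (22) gives two rules.

**(a)** If $|V|\le v$ on $[x-1,x]$, then $s_n(x)=\operatorname{sign}h_n(x)$ whenever $|h_n(x)|>Cv$.

**(b)** If, in addition, $V$ is a push of size $v$ on at least $4/5$ of that window, then $h_n(x)\ge-v/5$ implies $s_n(x)=1$.

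Rule (a) is immediate. For (b), note that $0\le j\le2$, so the remaining fifth of the window contributes at most $2/5$ to $J$. If the push lowers the output, then $J\le1+v/10$, and the integral term in (22) is at most

$$(1-v)J+4v/5\le1-v/10.$$

If the push raises the output, then $J\ge1-v/10$, and that term is at least

$$(1+v)J-4v/5\ge1+v/20.$$

We choose $V$ in three stages.

**Nucleation.** This stage creates an interval on which $s=1$, whatever the initial pattern. It adapts the logarithmic deformation of the Mermin–Wagner argument [12].

Fix a large integer $R$ and take $c_0$ so small that $\ell>R+5$. Starting from the actual rows 0 and 1, generate reference rows $s_n^0$ by the rule $s_n^0=\operatorname{sign}h_n^0$. Resolve ties in favor of mode I. Choose

$$0=b_0=b_1<b_2<\dots<b_R=3,\qquad b_n-b_{n-1}\propto\frac1{R-n+1}\quad(n\ge2).$$

For $2\le n\le R$, push row $n$ on $|x|\le R-n+5$ with size $v_n=20(b_n-b_{n-2})$. Since $v_n\le C/[(R-n+1)\ln R]$, the cost of this stage is

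$$\frac1c\int V^2dt=\sum_{n=2}^R2(R-n+5)v_n^2\le\frac C{\ln R}. \tag{24}$$

We claim that

$$s_n(x+b)\ge s_n^0(x)\qquad\text{for }|x|\le R-n,\ |b|\le b_n. \tag{25}$$

This holds in rows 0 and 1. For the induction, let $b'$ be the point of $[-b_{n-2},b_{n-2}]$ nearest to $b$. The two preceding rows give $h_n(x+b')\ge h_n^0(x)$. The Lipschitz bound then gives $h_n(x+b)\ge h_n^0(x)-v_n/5$. If $s_n^0(x)=1$, rule (b) applies, and (25) follows.

Under $\mathbb Q$, the rates of pulses that begin before the support of $V$ do not depend on $V$. Hence the law of $u$ in rows 0 and 1 is the same for both overall signs, up to $o(1)$. Reversing the overall sign reverses $s_R^0(0)$. For one of the two choices, therefore, $s_R^0(0)=1$ with probability at least $\frac12-o(1)$. We make that choice. On this event (25) gives $s_R=1$ on $[-3,3]$.

**Growth.** From row $R+1$ on, push each whole row with one small size $v$. Equation (23) gives $h_{R+1}\ge0$ on $[-2,2]$, so $s_{R+1}=1$ there.

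Suppose two consecutive rows equal 1 on an interval $I$ of length at least 2. For $x\in I$, at least half of the total window length in (23) lies in $I$. Thus $h_n\ge0$ on $I$, whatever happens outside it. By (b), the next two rows equal 1 on $I$ enlarged by $v/20$ at each end, within the range $[-\ell+\frac45,\ell]$.

This range is filled after $O(\ell/v)$ rows. The cost $c^{-1}\int V^2dt$ is $O(v\ell^2)$.

**Sharpening.** Keep the same push. Since $s_n(x+2\ell)=-s_{n+1}(x)$, only a gap of length $g\le4/5$ remains undetermined at each switch. Translate it to $[0,g]$. The two preceding rows equal 1 on its left and $-1$ on its right.

By (23), $h_n(0)$ is twice the measure of the positive points of the gap seen by its two windows. Likewise, $-h_n(g)$ is twice the measure of the negative points seen by its windows. Every point of a given row that is seen from both ends is counted in one of these. Therefore

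$$h_n(0)\ge0\ge h_n(g),\qquad h_n(0)-h_n(g)\ge4\min\{g,\tfrac13,1-g\}\ge g.$$

Suppose $h_n(0)\ge g/2$; the other end is treated in the same way. Up to errors $O(v)$, rule (a) preserves the signs outside the gap and gives $s_n=1$ on $[0,g/8]$. To the same accuracy, $h_{n+1}(0)\ge g/4$, and so $s_{n+1}=1$ on $[0,g/16]$. Every two rows thus reduce the gap to $15g/16+O(v)$.

After a bounded number of rows, $g$ is much smaller than $\delta$. Outside the gaps, $u$ is now a square wave with both half-periods equal to $1+c/3$. By (10) and (12), the cycle has $\bar x,\bar y=\frac13+O(\lambda_0)$ and $\bar a=1+O(\lambda_0)$. The recent decision counts therefore differ from the integrated rates of the cycle by at most

$$CN\lambda(cg+v+\lambda_0)+o(N).$$

For small $v$ and $\lambda_0$ this is below $\delta\nu/4$. The state is then prepared half a time unit after darkness begins.

The constants are chosen in the following order. First choose $R$ to make (24) small compared with the absolute constant $\kappa$; this fixes $c_0$. Given $c$, choose $v$ small; this fixes $L_0$. Finally choose $\lambda_0$ small. Then (21) is at most $\kappa\nu/6$, which proves (20) and Theorem 2. ∎

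These results add to the phase diagram of [2]. From (2) and (4),

$$\frac{f_0}{f_{\max}}=\frac{\beta+\lambda}{1+2\lambda+\varepsilon},\qquad \frac{f_1}{f_{\max}}=\frac{\beta+\lambda}{1+\lambda+\varepsilon}.$$

At $\varepsilon=0$ the first ratio is at least $\beta$, which exceeds $\alpha\beta$. The second is $1-\alpha/(1+\lambda)$, which is less than $1-\alpha\beta$. For small $\eta$ and $\varepsilon$, the window (5) therefore extends beyond $[f_0,f_1]$ on both sides. At large noise it approaches $\frac12<f^*\tau^*/\tau_C<\frac32$ as $\eta\to0$. The rhythmic region moves to lower thresholds as the noise grows, but its relative width does not shrink to zero.

In [2], thresholds $f^*>f_1$ were assigned entirely to the unsynchronized phase IV. That state is indeed long-lived. Started near it, with $u\equiv1$, Lemma 1 gives $|f-f_1|\le C\varepsilon\sup(|\xi|+|\zeta|)$, and Bernstein's inequality gives an exponential lifetime. The same argument applies for $f^*<f_0$. Theorem 1 shows that the rhythm coexists with these states inside (5). In the range of Theorem 2, which contains $[f_0,f_1]$ and thresholds on both sides of it, the rhythm dominates the infinite-time average.

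For rhythmic applause, coexistence means that the same desired loudness can sustain either rhythmic or unsynchronized clapping, depending on the history. Equation (6) places the collective period between $\tau_{B_{II}}$ and $\tau_{B_{II}}+\tau_C$, however long the random reaction time is. At large noise each spectator misses most beats, as in the sparse synchronization of neurons [13]. For short claps the enhancement is then close to $\sqrt{2\pi N\tau_C/\tau^*}$.

We have not evaluated $\varepsilon_0$, $c_0$ or $\lambda_0$, so we make no claim about the particular parameter values simulated in [2]. The weak-noise phases of [2,4] lie outside our analysis, and other rhythms may exist outside (5). Within the stated range, the threshold rule turns arbitrarily noisy units into a collective signal whose periodicity grows without bound, at the exact order $\sqrt N$.

---

[1] Z. Néda, E. Ravasz, Y. Brechet, T. Vicsek and A.-L. Barabási, Nature **403**, 849 (2000).

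[2] A. Nikitin, Z. Néda and T. Vicsek, Phys. Rev. Lett. **87**, 024101 (2001); see also Z. Néda, A. Nikitin and T. Vicsek, Physica A **321**, 238 (2003).

[3] R. Sumi, Z. Néda, A. Tunyagi, Sz. Boda and Cs. Szász, Phys. Rev. E **79**, 056205 (2009).

[4] Sz. Horvát and Z. Néda, arXiv:1203.1699.

[5] Sz. Vitus and F. Járai-Szabó, arXiv:2607.00179.

[6] T. Prager, B. Naundorf and L. Schimansky-Geier, Physica A **325**, 176 (2003); D. Escaff, U. Harbola and K. Lindenberg, arXiv:1206.1664.

[7] E. Luçon and C. Poquet, arXiv:2107.02473; E. Löcherbach, arXiv:1709.09356.

[8] D. J. Needleman, P. H. E. Tiesinga and T. J. Sejnowski, Physica D **155**, 324 (2001); A. Pikovsky, F. Bagnoli and S. Iubini, arXiv:2601.05963.

[9] G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, 1986), Appendix B; R. Rebolledo, Z. Wahrsch. Verw. Gebiete **51**, 269 (1980).

[10] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984); G. Ellison, Rev. Econ. Stud. **67**, 17 (2000).

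[11] F. T. Arecchi, G. Giacomelli, A. Lapucci and R. Meucci, Phys. Rev. A **45**, R4225 (1992).

[12] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[13] N. Brunel and V. Hakim, Neural Comput. **11**, 1621 (1999).
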